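# Fourier's law for the self-consistent harmonic crystal from one trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Lebowitz and Lukkarinen proved local equilibrium, Fourier's law and the Green–Kubo formula for the harmonic crystal with self-consistent reservoirs. Their proof solves explicitly for the non-equilibrium covariance. We give a short, self-contained proof of their theorem, in all dimensions at once, without solving for the covariance. The main estimate comes from the fact that a symmetric matrix times an antisymmetric matrix has trace zero. The same proof covers non-uniform bath couplings, and a weighted version improves the error in local equilibrium from $N^{-1/2}$ to the optimal $N^{-1}$.

## 1. The model and the theorem

Let $d\ge1$ and $N=N_1\ge2$, and put
$$\Omega=\{1,\dots,N\}\times\prod_{a=2}^d\mathbb Z/N_a\mathbb Z,\qquad m=N_2\cdots N_d .$$
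The layers $x_1=1$ and $x_1=N$ are the *faces*, and all other sites are *interior*. The directions $a\ge2$ are *transverse*.

Let $(E_af)_x=f_{x+e_a}$, with $f=0$ outside $\Omega$. Fix $\nu>0$ and define
$$B_a=E_a+E_a^\top,\qquad \Phi=\nu^2+2d-\sum_{a=1}^dB_a,\qquad G=\Phi^{-1}.$$
Then $\nu^2\le\Phi\le\nu^2+4d$.

The site $x$ is coupled to a bath at temperature $T_x\ge0$ with strength $\lambda_x$. We assume that $\lambda_x=\lambda_{x_1}$ depends only on the layer and lies in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. Writing $T$ and $\Lambda$ for the corresponding diagonal matrices, the dynamics is
$$dq=p\,dt,\qquad dp=-(\Phi q+\Lambda p)\,dt+\sqrt{2\Lambda T}\,dw,$$
where $w$ is a standard Brownian motion in $\mathbb R^\Omega$. The energy current from $x$ to a neighbour $y$ is
$$j_{xy}=\tfrac12(q_x-q_y)(p_x+p_y).$$

Brackets $\langle\cdot\rangle$ denote stationary expectations. Given $T_L,T_R\ge0$, a profile $T$ is *self-consistent* if it equals $T_L$ on the left face and $T_R$ on the right face, and $\langle p_x^2\rangle=T_x$ at every interior site.

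Put $\tau=|T_L-T_R|$ and
$$r_i=\sum_{k=1}^{i-1}\frac{\lambda_k+\lambda_{k+1}}2,\qquad \mu(\theta)=\nu^2+\sum_{a=1}^d(2-2\cos\theta_a),\qquad I_d=\int_{[0,2\pi]^d}\frac{\sin^2\theta_1}{\mu(\theta)}\,\frac{d\theta}{(2\pi)^d}.$$
For constant coupling $\lambda$ we have $r_i=\lambda(i-1)$.

Constants $C$, and those in $O(\cdot)$, depend only on $d,\nu,\lambda_\pm$. The symbol $\lim$ means that all $N_a\to\infty$, in any manner.

**Theorem 1.**

**(a) Existence and uniqueness.** Every profile $T\ge0$ has a unique stationary state. It is a centred Gaussian and is approached exponentially fast. For given $T_L,T_R\ge 0$ there is exactly one self-consistent profile. It depends only on $x_1$ and lies between $T_L$ and $T_R$, strictly so in the interior if $T_L\neq T_R$.

**(b) Local equilibrium.** For the self-consistent profile, uniformly in $x,y$ and $i$, each of the quantities
$$\langle q_xq_y\rangle-T_yG_{xy},\qquad \langle q_xp_y\rangle,\qquad \langle p_xp_y\rangle-T_y\delta_{xy},$$
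$$T_i-T_{i+1},\qquad T_i-T_L-\frac{r_i}{r_N}(T_R-T_L)$$
is $O(\tau N^{-1/2})$.

**(c) Fourier's law.** For the self-consistent profile, the mean transverse currents vanish and $J=\langle j_{x,x+e_1}\rangle$ does not depend on $x$. Moreover $\lim r_NJ=I_d\,(T_L-T_R)$. For constant coupling this reads
$$\lim\,(N-1)J=\kappa\,(T_L-T_R),\qquad\kappa=I_d/\lambda .$$

**(d) The conductivity.** $I_d$ is the average over $\theta_2,\dots,\theta_d$ of
$$\frac1{2+s+\sqrt{s(s+4)}},\qquad s=\nu^2+\sum_{a\ge2}(2-2\cos\theta_a),$$
and $dI_d\to\frac14$ as $d\to\infty$.

**(e) Green–Kubo formula.** Let the coupling be constant and let $T\equiv T_0>0$. For the stationary process and any direction $a$, put
$$\mathcal J_a=\sum_{x:\,x+e_a\in\Omega}j_{x,x+e_a},\qquad c_a(t)=\frac{\langle\mathcal J_a(t)\mathcal J_a(0)\rangle}{T_0^2\,Nm}.$$
Then $\lim c_a(t)=I_de^{-\lambda t}$ for all $t\ge0$, and
$$\int_0^\infty\lim c_a(t)\,dt=\lim\int_0^\infty c_a(t)\,dt=\kappa .$$

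The Gibbs state at temperature $T_0$ is the centred Gaussian with covariance $T_0\operatorname{diag}(G,1)$. By Wick's formula, (b) therefore implies that every local correlation function near $y$ approaches its Gibbs value at temperature $T_y$.

We have set the spring constant $\omega^2$ of [2] equal to $1$. The substitution $(q,t,\lambda)\mapsto(\omega q,\omega t,\lambda/\omega)$ reduces the general case to this one and gives $\kappa=\omega^2I_d/\lambda$.

## 2. Previous work and what is new

The model is due to Bolsterli, Rich and Visscher [1]. For constant coupling, Theorem 1 is the theorem of Bonetto, Lebowitz and Lukkarinen [2]. I know of no other proof of the whole statement. The related results are these:

- Falcao, Francisco Neto and Pereira [3] derive the conductivity of the chain perturbatively, for weak interactions.
- Bernardin and Olla [4] compute the current of the unpinned chain ($\nu=0$) with velocity flips. Velocity flips and self-consistent reservoirs give the same stationary covariances [5].
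- Bernardin, Kannan, Lebowitz and Lukkarinen [6] extend the analysis of [2] to the unpinned chain.
- Komorowski, Lebowitz and Olla [7] prove local equilibrium for a periodically forced pinned chain, treating the covariance equations with ideas from [2].

**The new contribution is a simpler proof.** It differs from [2] as follows.

| Step | In [2] | Here |
|---|---|---|
| Covariance | Solved as a double sine series | Not solved |
| Unique profile | Spectral bound derived from that solution | Maximum principle |
| Local equilibrium | Analyticity and decay of a Fourier kernel, image sums, a Dirichlet-form bound | The trace identity (5) |
| $d\ge2$ | Decomposition into chains, then the analysis is repeated | No separate argument |
| Green–Kubo | A second Lyapunov equation and the asymptotics of a singular double sum | A scalar differential equation |
| $d\to\infty$ | Laplace-transform estimates | Law of large numbers |

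The proof also gives two stronger results, which I have not seen proved elsewhere.

1. For non-uniform couplings, [2, §6] *assumes* existence, uniqueness and local equilibrium. Theorem 1 proves them for couplings bounded above and below. Vanishing couplings are not treated here.
2. On numerical evidence, [2, §4.3] suggests that $T_i-T_{i+1}=O(N^{-1})$. Section 7 proves this. That section is not needed for Theorem 1.

**Borrowed ideas.** The block equations (2)–(4), the stochastic matrix $M$ and the telescoping identity (9) appear in [2]. The strict positivity of $M$ is used in [8]. All of these are derived from scratch below. The trace identity is a stationary, real-space relative of the $L^2$ estimates for Wigner functions used by Komorowski, Olla and Simon (see e.g. [9]). The fact that periodic harmonic dynamics conserves the total current is familiar from Green–Kubo computations such as [10]. The weights in Section 7 follow Combes and Thomas [11].

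Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## 3. The stationary state and the profile: proof of (a)

### The stationary state

The process $X=(q,p)$ has drift $AX$, where
$$A=\begin{pmatrix}0&1\\-\Phi&-\Lambda\end{pmatrix}.$$
An eigenvector of $A$ with eigenvalue $z$ has the form $(v,zv)$. Taking $|v|=1$, we get $z^2+\ell z+\phi=0$ with $\ell=v^*\Lambda v>0$ and $\phi=v^*\Phi v\ge\nu^2$. Hence $\operatorname{Re}z\le-\min(\ell/2,\nu^2/\ell)<0$, and $e^{tA}$ decays exponentially.

For constant coupling the decay is uniform in the size of $\Omega$. Indeed, diagonalizing $\Phi$ splits $A$ orthogonally into $2\times2$ blocks of bounded norm. Putting each block in unitary triangular form gives
$$\|e^{tA}\|\le C(1+t)e^{-\alpha t},\qquad\alpha=\min(\lambda/2,\nu^2/\lambda).\tag{1}$$

Now $X(t)$ is $e^{tA}X(0)$ plus an independent centred Gaussian vector. So from any initial condition it converges in law to the centred Gaussian with covariance
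$$S=\begin{pmatrix}U&Z\\Z^\top&V\end{pmatrix}=\int_0^\infty e^{tA}\begin{pmatrix}0&0\\0&2\Lambda T\end{pmatrix}e^{tA^\top}dt .$$
This matrix is the unique solution of $AS+SA^\top+\operatorname{diag}(0,2\Lambda T)=0$. With $W=V-T$, the blocks of this equation are
$$Z^\top=-Z,\tag{2}$$
$$\Phi U=T+W+\Lambda Z,\tag{3}$$
$$Z\Phi-\Phi Z=\Lambda W+W\Lambda.\tag{4}$$
For $T\equiv1$ the solution is $U=G$, $V=1$, $Z=0$.

### The self-consistent profile

Let $P(t)=1-t\Lambda+\frac{t^2}2(\Lambda^2-\Phi)+\cdots$ be the lower right block of $e^{tA}$. The integral for $S$ gives
$$V_{xx}=\sum_yM_{xy}T_y,\qquad M_{xy}=2\lambda_y\int_0^\infty P_{xy}(t)^2\,dt\ge0 .$$
The case $T\equiv1$ shows that $\sum_yM_{xy}=1$. The $t^2$ term of $P$ shows that $M_{x,x\pm e_1}>0$.

Self-consistency is the square linear system $T_x=\sum_yM_{xy}T_y$ for the interior values of $T$. Suppose a real solution attains its maximum or minimum over $\Omega$ at an interior site $x$. Then it takes the same value at $x\pm e_1$, and by iteration on both faces. So every real solution lies between $T_L$ and $T_R$, strictly in the interior if these differ.

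In particular, for $T_L=T_R=0$ the only solution is zero. The system is therefore uniquely solvable for all $T_L,T_R$.

By uniqueness, the profile is invariant under transverse translations and reflections. Hence so are $U$, $V$ and $Z$. This proves (a).

## 4. Local equilibrium and Fourier's law: proof of (b) and (c)

**Lemma (trace identity).** For every profile,
$$\operatorname{tr}(\Lambda W^2)+\operatorname{tr}(\Lambda Z^\top\Phi Z)=\operatorname{tr}(T\Phi Z).\tag{5}$$

*Proof.* The matrix $\Phi U\Phi$ is symmetric and $Z$ is antisymmetric. So by (3),
$$0=\operatorname{tr}(\Phi U\Phi Z)=\operatorname{tr}(T\Phi Z)+\operatorname{tr}(W\Phi Z)-\operatorname{tr}(\Lambda Z^\top\Phi Z).$$
Since $W$ is symmetric, (4) gives
$$\operatorname{tr}(W\Phi Z)=\tfrac12\operatorname{tr}\big(W(\Phi Z-Z\Phi)\big)=-\operatorname{tr}(\Lambda W^2).\qquad\square$$

The left side of (5) is at least $\lambda_-\big(\|W\|_2^2+\nu^2\|Z\|_2^2\big)$. For the rest of this section, $T$ is self-consistent.

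### Step 1: the right side of (5) is proportional to the current

By (2), $\langle j_{xy}\rangle=Z_{xy}$. For $a\ge2$ there is a transverse reflection exchanging $x$ and $x+e_a$. Together with (2), this gives $Z_{x,x+e_a}=0$.

The definition of $\Phi$ and the diagonal of (4) now give
$$(\Phi Z)_{xx}=Z_{x,x+e_1}-Z_{x-e_1,x}=\lambda_x(T_x-V_{xx}).\tag{6}$$
Here and below, a matrix entry with an index outside $\Omega$ is zero.

The right side of (6) vanishes in the interior, so $J=Z_{x,x+e_1}$ is the same on all bonds in direction $1$. Thus $(\Phi Z)_{xx}$ equals $J$ on the left face, $-J$ on the right face and $0$ elsewhere. Therefore
$$\operatorname{tr}(T\Phi Z)=mJ(T_L-T_R).$$
This is nonnegative by (5), and we put $\eta=\sqrt{J(T_L-T_R)}$.

### Step 2: the current controls the distance from local equilibrium

By (5), $\|W\|_2^2+\|Z\|_2^2\le Cm\eta^2$. By translation invariance, the $m$ columns of $W$ indexed by one layer have equal norms, and the same holds for $Z$. So every column of $W$, of $Z$ and of $R:=W+\Lambda Z$ has Euclidean norm $O(\eta)$.

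By (3), $U=GT+GR$. Since $\|G\|\le\nu^{-2}$, we obtain
$$U_{xy}=G_{xy}T_y+O(\eta),\qquad Z_{xy}=O(\eta),\qquad V_{xy}=\delta_{xy}T_y+O(\eta).\tag{7}$$
The matrix $(T+R)\Phi=\Phi U\Phi$ is symmetric. Comparing its entries at $(x,x+e_1)$ and $(x+e_1,x)$ gives
$$|T_i-T_{i+1}|\le C\max_{x,y}|R_{xy}|=O(\eta).\tag{8}$$

### Step 3: the current is a gradient

Subtracting the transpose of (3) from (3) gives $\Phi U-U\Phi=\Lambda Z+Z\Lambda$. By translation invariance, $U$ commutes with $B_a$ for $a\ge2$. Hence
$$UB_1-B_1U=\Lambda Z+Z\Lambda .$$
Fix a line in direction $1$, label its sites $1,\dots,N$, and put $u_i=U_{ii}-U_{i-1,i+1}$. The $(i,i+1)$ entry of the last equation is
$$u_i-u_{i+1}=(\lambda_i+\lambda_{i+1})J.\tag{9}$$

Apply this first to $T\equiv1$, where $U=G$ and $J=0$. It shows that
$$G_{ii}-G_{i-1,i+1}=G_{11}=:g\quad\text{for all }i .$$
The bounds on $\Phi$ give $(\nu^2+4d)^{-1}\le g\le\nu^{-2}$.

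For general $T_L,T_R$, estimates (7) and (8) then yield $u_i=gT_i+O(\eta)$. Summing (9), we get
$$2r_iJ=g\,(T_L-T_i)+O(\eta),\qquad1\le i\le N.\tag{10}$$

### Step 4: conclusion

Each $V_{xx}$ is an average of bath temperatures. So (6) on the left face gives $|J|\le\lambda_+\tau$, whence $\eta=O(\tau)$. Since $r_N\ge\lambda_-(N-1)$, equation (10) with $i=N$ now gives
$$J=O(\tau/N),\qquad\text{and so}\qquad\eta=O(\tau N^{-1/2}).\tag{11}$$

Thus (7) and (8) are the first four estimates in (b). For the fifth, subtract $r_i/r_N$ times the case $i=N$ from (10), and divide by $g$.

Finally, the case $i=N$ reads
$$r_NJ=\tfrac g2\,(T_L-T_R)+O(\tau N^{-1/2}).$$
This proves (c) once we check that $\lim g=2I_d$, which we do next.

## 5. The constant: end of (c), and proof of (d)

The functions
$$\psi_\theta(x)=\sqrt{\tfrac2{(N+1)m}}\;\sin(\theta_1x_1)\prod_{a\ge2}e^{\mathrm i\theta_ax_a},$$
with $\theta_1\in\frac\pi{N+1}\{1,\dots,N\}$ and $\theta_a\in\frac{2\pi}{N_a}\{1,\dots,N_a\}$ for $a\ge 2$, form an orthonormal basis. They satisfy $B_a\psi_\theta=2\cos\theta_a\,\psi_\theta$ and $\Phi\psi_\theta=\mu(\theta)\psi_\theta$. Hence, for every direction $a$,
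$$s_a:=\frac1{Nm}\operatorname{tr}\big((1-\tfrac14B_a^2)G\big)=\frac1{Nm}\sum_\theta\frac{\sin^2\theta_a}{\mu(\theta)}\longrightarrow I_d.\tag{12}$$
The limit holds because these are Riemann sums of a continuous function, and $\mu$ is symmetric in its variables and even in each of them. On the left face, $g=\sum_\theta|\psi_\theta(x)|^2/\mu(\theta)=\frac{2N}{N+1}s_1$. So $\lim g=2I_d$, which completes (c).

For (d), put $\rho=2/\big(2+s+\sqrt{s(s+4)}\big)\in(0,1)$, so that $\rho+\rho^{-1}=s+2$. Then
$$\frac{\sin\theta_1}{\mu(\theta)}=\operatorname{Im}\frac1{1-\rho e^{\mathrm i\theta_1}}=\sum_{n\ge1}\rho^n\sin n\theta_1 .$$
Multiplying by $\sin\theta_1$ and averaging over $\theta_1$ gives $\rho/2$, which is the stated formula.

Now let $\theta_1,\theta_2,\dots$ be independent uniform angles. By symmetry,
$$dI_d=\mathbb E\,\frac{\sum_{a\le d}\sin^2\theta_a}{\nu^2+\sum_{a\le d}(2-2\cos\theta_a)} .$$
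The ratio lies in $[0,1]$, because $\sin^2\theta\le2-2\cos\theta$. By the law of large numbers it tends to $\frac14$ almost surely. Bounded convergence proves (d).

## 6. The Green–Kubo formula: proof of (e)

The idea is that, up to boundary terms, the total current changes on average only through friction.

By scaling $X$ we may take $T_0=1$. Fix the direction $a$ and write $E=E_a$, $\mathcal J=\mathcal J_a$, $c=c_a$. Then
$$\mathcal J=q^\top Kp,\qquad K=\tfrac12\big(E-E^\top+EE^\top-E^\top E\big).$$

Write $Y\simeq Y'$ if $\|Y-Y'\|_2=O(\sqrt m)$. This relation is preserved under multiplication by matrices of bounded operator norm. The matrices $EE^\top$ and $E^\top E$ each differ from the identity in at most $m$ diagonal entries, so $EE^\top\simeq E^\top E\simeq1$. Shifts in different directions commute. It follows that $K\simeq\frac12(E-E^\top)$ and
$$K+K^\top\simeq0,\qquad K\Phi+\Phi K^\top\simeq0,\qquad KK^\top\simeq1-\tfrac14B_a^2.\tag{13}$$

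**Initial value.** In equilibrium, $q$ and $p$ are independent with covariances $G$ and $1$. Using (12), (13) and $\|G\|_2=O(\sqrt{Nm})$, we find
$$c(0)=\frac{\operatorname{tr}(KK^\top G)}{Nm}=s_a+O(N^{-1/2}).$$

**Evolution.** By Itô's formula, $d\mathcal J=(b-\lambda\mathcal J)\,dt+d(\text{martingale})$, where
$$b=p^\top Kp-q^\top K\Phi q .$$
Write $b=X^\top QX$ and $\mathcal J=X^\top Q'X$ with $Q$ and $Q'$ symmetric. Then $\|Q'\|_2=O(\sqrt{Nm})$, while (13) gives $\|Q\|_2=O(\sqrt m)$.

Let $D_t=\langle X(t)X(0)^\top\rangle=e^{tA}\operatorname{diag}(G,1)$. By (1), $\|D_t\|^2\le Ce^{-\alpha t}$. Since $\langle\mathcal J\rangle=0$, Wick's formula gives
$$|\langle b(t)\mathcal J(0)\rangle|=2\,\big|\operatorname{tr}(QD_tQ'D_t^\top)\big|\le2\|Q\|_2\|Q'\|_2\|D_t\|^2\le Cm\sqrt N\,e^{-\alpha t}.$$
Therefore $c'(t)=-\lambda c(t)+O(N^{-1/2}e^{-\alpha t})$. As $\alpha\le\lambda/2$, integration yields
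$$c(t)=s_ae^{-\lambda t}+O(N^{-1/2}e^{-\alpha t}).$$
By (12), $c(t)\to I_de^{-\lambda t}$ both pointwise and in $L^1(0,\infty)$. This proves (e) and completes the proof of Theorem 1. $\blacksquare$

## 7. Supplement: the optimal rate

Let $|x-y|$ denote the graph distance in $\Omega$.

**Theorem 2.** All five quantities in Theorem 1(b) are $O(\tau/N)$. The first three are $O(\tau N^{-1}e^{-\delta|x-y|})$, for some $\delta>0$ depending only on $d,\nu,\lambda_\pm$.

The order $1/N$ cannot be improved, because $\varepsilon:=\max_i|T_i-T_{i+1}|\ge\tau/(N-1)$.

*Proof.* We repeat the proof of the Lemma with a weight. For $0<\delta\le1$ and $k\in\mathbb Z$, and for any matrix $Y$, put
$$\sigma_{xy}=e^{\delta|x-y|-\delta|x_1+y_1-k|},\qquad\widetilde Y_{xy}=\sigma_{xy}Y_{xy}.$$
The map $Y\mapsto\widetilde Y$ commutes with transposition and with multiplication by diagonal matrices. Moving $x$ or $y$ to a neighbour changes $\sigma_{xy}$ by a factor $1+O(\delta)$. Since $\Phi$ couples only neighbours,
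$$\|\widetilde{\Phi Y}-\Phi\widetilde Y\|_2+\|\widetilde{Y\Phi}-\widetilde Y\Phi\|_2\le C\delta\|\widetilde Y\|_2 .$$

Let $h^2=\|\widetilde W\|_2^2+\|\widetilde Z\|_2^2$. With errors measured in Hilbert–Schmidt norm, (3) and (4) give
$$\widetilde{\Phi U\Phi}=\widetilde{T\Phi}+(\widetilde W+\Lambda\widetilde Z)\Phi+O(\delta h),$$
$$\widetilde Z\Phi-\Phi\widetilde Z=\Lambda\widetilde W+\widetilde W\Lambda+O(\delta h).$$
The matrix $\widetilde{\Phi U\Phi}$ is symmetric and $\widetilde Z$ is antisymmetric. So the computation in the Lemma gives
$$\operatorname{tr}(\Lambda\widetilde W^2)+\operatorname{tr}(\Lambda\widetilde Z^\top\Phi\widetilde Z)=\operatorname{tr}(\widetilde{T\Phi}\,\widetilde Z)+O(\delta h^2).$$

The left side is at least $\lambda_-\min(1,\nu^2)h^2$. Fix $\delta$ small enough that the error term is at most half of this bound, and that $2de^\delta<\nu^2+2d$. Then
$$h^2\le C\operatorname{tr}(\widetilde{T\Phi}\,\widetilde Z)=C\sum_{x:\,x_1<N}\sigma_{x,x+e_1}^2(T_x-T_{x+e_1})\,J=O(m\varepsilon|J|),$$
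uniformly in $k$.

By translation invariance, each entry of $\widetilde W$ and $\widetilde Z$ occurs at least $m$ times. Given $x$ and $y$, choose $k=x_1+y_1$ to obtain
$$|W_{xy}|+|Z_{xy}|\le C\sqrt{\varepsilon|J|}\;e^{-\delta|x-y|}.\tag{14}$$
Now (8) gives $\varepsilon\le C\sqrt{\varepsilon|J|}$. Hence $\varepsilon=O(|J|)=O(\tau/N)$ by (11), and (14) becomes the required bound for $W$ and $Z$.

To treat $U$, fix $y$ and let $f_x=U_{xy}-G_{xy}T_y$. By (3),
$$(\nu^2+2d)f_x=R_{xy}+\sum_a\big(f_{x+e_a}+f_{x-e_a}\big).$$
Multiplying by $e^{\delta|x-y|}$ and maximizing over $x$ gives
$$(\nu^2+2d-2de^\delta)\max_xe^{\delta|x-y|}|f_x|\le\max_xe^{\delta|x-y|}|R_{xy}|=O(\tau/N).$$

Thus (7) and (8), and with them (10), hold with $\tau/N$ in place of $\eta$. The bound on the profile follows as in Step 4 of Section 4. $\blacksquare$
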